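\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{CPthm}{Theorem (Choi--Park)}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Rigidity of toric varieties with second Betti number three]{Strong cohomological rigidity of toric varieties with second Betti number three}
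\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 57R19, 14M25}
\keywords{Toric manifold, primitive collection, generalized Bott manifold, strong cohomological rigidity}

\begin{abstract}
A non-singular complete toric variety with second Betti number $3$ has five or three primitive collections. In the first case, every cohomology ring isomorphism with another non-singular complete toric variety is induced by a diffeomorphism. In the second case, the variety is a tower with fibers $\CP^{n_1},\CP^{n_2},\CP^{n_3}$, and its cohomology ring determines its diffeomorphism type among such varieties, except possibly when $\max(n_1,n_2)\le n_3\le n_1+n_2-2$.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a non-singular complete complex toric variety. Its integral cohomology ring $H^*(X)$ is torsion free and generated in degree two, and its second Betti number $b_2$ is its Picard number. The \emph{cohomological rigidity problem} \cite{MS} asks whether this ring determines $X$ up to diffeomorphism. The \emph{strong} version asks whether each graded ring isomorphism $H^*(X')\to H^*(X)$ is \emph{realizable}, that is, induced by a diffeomorphism $X\to X'$.

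Both questions have negative answers when $b_2$ is large. The strong version fails for rational surfaces with $b_2>10$ \cite{FM}. Fu, Gong, Ivanov and Li \cite{FGIL} found toric fourfolds with $b_2=5$ which have isomorphic cohomology rings and different homotopy types. At the other end, $b_2=1$ gives only projective spaces. For $b_2=2$, the classification of Choi, Masuda and Suh \cite{CMS} was strengthened as follows \cite[Theorem 1.1]{CP}.

\begin{CPthm}
If $X$ and $X'$ are toric manifolds with $b_2=2$, then all graded ring isomorphisms $H^*(X')\to H^*(X)$ are realizable.
\end{CPthm}

This paper treats $b_2=3$ in all dimensions. By Batyrev \cite{Bat}, there are two families. The first consists of the \emph{three-stage generalized Bott manifolds}
\[
X\longrightarrow B\longrightarrow \CP^{n_1},
\]
where both arrows are projectivizations of sums of line bundles, with fibers $\CP^{n_3}$ and $\CP^{n_2}$ respectively. We call $(n_1,n_2,n_3)$ the \emph{type} of the tower. The second family consists of the manifolds whose fans have five primitive collections. We call them \emph{pentagonal}.

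The earlier positive results for $b_2=3$ concern mostly the first family. They cover Bott manifolds, of type $(1,1,1)$ \cite{CMS,Choi}, for which strong rigidity is now known in every height \cite{CHJ}; projective bundles over toric surfaces \cite{CP2}; and towers with all $n_i\ge2$ under a Fano or unit coefficient condition \cite{HT}. Toric Fano manifolds of dimension at most four are also rigid among themselves \cite{HKM,Choi2}. Our main result settles the strong problem for the whole pentagonal family.

\begin{theorem}\label{thm:main}
Let $X$ be a toric manifold with $b_2=3$ which is not a generalized Bott manifold, and let $X'$ be any toric manifold. Then every graded ring isomorphism $H^*(X')\to H^*(X)$ is induced by a diffeomorphism.
\end{theorem}

For the other family we need a condition on the type, but none on the line bundles.

\begin{theorem}\label{thm:bott}
Let $X$ be a generalized Bott manifold of type $(n_1,n_2,n_3)$. Assume that
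\begin{equation}\label{eq:range}
n_3<\max(n_1,n_2),\quad\text{or}\quad n_3\ge n_1+n_2-1,\quad\text{or}\quad n_3=n_1+n_2-2\text{ is even}.
\end{equation}
Then every toric manifold $X'$ with $H^*(X')\cong H^*(X)$ is diffeomorphic to $X$. If $n_3\ge2$, then every graded ring isomorphism $H^*(X')\to H^*(X)$ is induced by a diffeomorphism.
\end{theorem}

Condition \eqref{eq:range} holds whenever some $n_i$ equals $1$, and whenever $\dim_\C X\le7$. We have not been able to remove it, so the two theorems fall short of cohomological rigidity for all toric manifolds with $b_2=3$. The condition enters only through Proposition~\ref{prop:split}. The proof therefore reduces what remains to one question: are sums of line bundles over a toric manifold with $b_2=2$ determined by their ranks and Chern classes?

Section~\ref{sec:prelim} describes the cohomology rings and proves two algebraic lemmas. Section~\ref{sec:diffeo} constructs the diffeomorphisms that we need. Two ideas there, fiberwise conjugation and gluing at a singular point $\C^d/\{\pm1\}$, come from \cite[Sections 3 and 4]{CP}. In Sections~\ref{sec:few} and~\ref{sec:many} we use the syzygies of the cohomology ring of a pentagonal manifold to reduce an arbitrary isomorphism to these constructions. Section~\ref{sec:bott} deals with generalized Bott manifolds, and Section~\ref{sec:proofs} assembles the proofs.

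\section{Toric manifolds with second Betti number 3}\label{sec:prelim}

Throughout, $X$ and $X'$ are toric manifolds of complex dimension $d$ with $b_2=3$, and $\varphi\colon H^*(X')\to H^*(X)$ is a graded ring isomorphism. Put $\Lambda=H^2(X)$. Let $S$ be the symmetric algebra of $\Lambda\otimes\Q$, with $\Lambda$ in degree one and maximal homogeneous ideal $\fm$. Let $I$ be the kernel of $S\to H^*(X;\Q)$. Objects attached to $X'$ carry a prime and are transported by $\varphi$, so that $\Lambda'=\Lambda$ and $I'=I$.

We write $f\sim g$ if $f$ is a nonzero rational multiple of $g$, and $\langle\cdots\rangle$ for a rational span. A form is \emph{pure} if it is proportional to a power of a linear form. A \emph{minimal generator} of an ideal $K$ is a form in $K\setminus\fm K$.

The variety $X$ is projective \cite{KS}, so Batyrev's classification applies. In homogeneous coordinates, \cite[Theorem 6.6]{Bat} describes a pentagonal $X$ as follows. There are positive integers $p,q,k,l,r$, a basis $v,z,t$ of $\Lambda$, and classes
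\[
y=z-t,\quad u=v-y,\quad z_i=z-\alpha_iv\ \ (1\le i\le k),\quad t_j=t-\beta_jv\ \ (1\le j\le l)
\]
with $\alpha_i,\beta_j\in\Z$. Consider the points
\[
(\bV,\bY,\bZ,\bT,\bU)\in\C^p\times\C^q\times\C^k\times\C^l\times\C^r
\]
in which no two cyclically adjacent entries both vanish. Then $X$ is the quotient of this set by $\Hom(\Lambda,\C^*)$, acting on the five entries with weights $v$, $y$, $(z_i)$, $(t_j)$ and $u$. We call such a description a \emph{presentation}. Its \emph{blocks} are the forms
\[
V=v^p,\qquad Y=y^q,\qquad Z=\prod z_i,\qquad T=\prod t_j,\qquad U=u^r,
\]
and
\[
I=(VY,\ YZ,\ ZT,\ TU,\ UV).
\]
We also write $P_0,\dots,P_4$ for the blocks, starting anywhere and going around in either direction, and put $p_i=\deg P_i$.

The ring $S/I$ is the quotient of the Stanley--Reisner ring by a regular sequence of linear forms. Hence the five generators above are minimal, and their syzygies are minimally generated by the five relations
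\begin{equation}\label{eq:syz}
P_{i+1}\cdot(P_{i-1}P_i)-P_{i-1}\cdot(P_iP_{i+1})=0.
\end{equation}
For a generalized Bott manifold, $I$ has three generators. So $X'$ is pentagonal if and only if $X$ is.

For $P=P_i$, put $\fa(P)=(P_{i-1},P_{i+1})$ and $P^*=P_{i+2}P_{i+3}$. The class $P$ is dual to the toric submanifold on which the corresponding coordinates vanish, and restriction to this submanifold is onto in cohomology. Poincar\'e duality gives
\begin{equation}\label{eq:colon}
I:P=\fa(P)+(P^*),\qquad I:\fa(P)=I+(P).
\end{equation}
In the same way, for $j<p$ the ideal $I:v^j$ is obtained from $I$ by replacing $p$ with $p-j$. Since $P^*$ is not a zero divisor modulo $\fa(P)$, the ideal $I\cap\fa(P)$ is generated by the four generators of $I$ other than $P^*$.

If $Z$ and $T$ are both pure, we define an integer $c$ by
\[
z_1=t_1+y-cv.
\]
We use the following \emph{changes of presentation}, for $X$ and for $X'$ independently.
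\begin{enumerate}
\item[(C0)] Add the same multiple of $v$ to $z$ and $t$, or negate all weights. The latter amounts to composing $\varphi$ with the map induced by complex conjugation.
\item[(C1)] Exchange $Y\leftrightarrow U$ and $Z\leftrightarrow T$, by taking $(v,t+v,z)$ as the new $(v,z,t)$. This replaces $c$ by $1-c$.
\item[(C2)] If $c=0$, exchange $V\leftrightarrow Z$ and $U\leftrightarrow T$. This is possible because $v=y+u$ and $z_1=y+t_1$. Similarly, if $c=1$, exchange $V\leftrightarrow T$ and $Y\leftrightarrow Z$.
\end{enumerate}

We now prove two algebraic lemmas. The first is a familiar argument with real roots; compare \cite[Lemma 6.2]{CMS} and \cite[Lemma 3.4]{HT}.

\begin{lemma}\label{lem:binary}
Let $n\ge2$, $m\ge3$ and $G=\prod_{i=1}^m(w-a_ix)\in\Q[x,w]$, where $a_i\in\Q$. Suppose that $\ell$ is a linear form, $\ell\not\sim x$, and $\ell^j$ is a minimal generator of $(x^n,G)$. Then $j=m$, $\ell\sim\sum(w-a_ix)$, and either $n=2$ or $G\sim\ell^m$.
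\end{lemma}

\begin{proof}
Setting $x=0$ gives $j\ge m$. If $j>m$, then $j=n$ and $G$ divides $\ell^n-\kappa x^n$ with $\kappa\ne0$. This form has at most two real roots, counted with multiplicity, which is a contradiction. So $j=m$, and $G$ is proportional to $\ell^m$ modulo $x^n$. Change $w$ so that $\ell\sim w$. Then $\sum a_i=0$, and if $n\ge3$ then also $\sum a_i^2=0$.
\end{proof}

Note also that, for $m,n\ge2$, the only pure minimal generators of $(x^n,w^m)$ are the multiples of $x^n$ and $w^m$.

A \emph{tower structure} on an ideal $K\subset S$ consists of a plane $\Pi$ of linear forms, an ideal $\fb\subset\Q[\Pi]$ generated by two coprime forms of positive degree, and a product $H$ of $h\ge1$ linear forms outside $\Pi$, such that $K=\fb S+(H)$. Then $K\cap\Q[\Pi]=\fb$. By \eqref{eq:colon}, we have these examples:
\begin{equation}\label{eq:towers}
\begin{array}{c|ccc}
K&\Pi&\fb&H\\ \hline
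I:V&\langle v,y\rangle&(Y,U)&ZT\\
I:Y&\langle v,z\rangle&(V,Z)&TU\\
I:Z&\langle v,y\rangle&(Y,UV)&T
\end{array}
\end{equation}

\begin{lemma}\label{lem:towers}
Let $(\Pi,\fb,H)$ and $(\Pi',\fb',H')$ be tower structures on $K$ with $\Pi\cap\Pi'=\Q\ell$. Assume that $h\ge3$ or that $K$ contains no nonzero linear form. Then one of the following holds.
\begin{enumerate}
\item[(a)] $h=h'=2$, $H\sim H'$, and $H$ is not pure.
\item[(b)] $\fb=(\ell^j,G_1)$, $\fb'=(\ell^j,G_1')$ and $K=(\ell^j,G_1,G_1')$, where $\deg G_1=h'$, $\deg G_1'=h$, and $\ell$ divides neither $G_1$ nor $G_1'$. If $h\ge3$, then moreover $H'\in\Q[\Pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Pi=\langle\ell,\xi\rangle$ and $\Pi'=\langle\ell,\xi'\rangle$. Modulo $\ell$ we get $(\xi^a,\bar H)=(\xi'^b,\bar H')$ for some $a$ and $b$. Here $b\ge h$ and $\{a,h\}=\{b,h'\}$.

Suppose that $b>h$. Then $a=b$, $h=h'$ and $\bar H\sim\bar H'$. Thus $\bar H$ divides $\xi'^a-\kappa\xi^a$ for some $\kappa$, and $\kappa\neq0$ because $\xi'$ does not divide $\bar H'$. Counting real roots shows that $h=2$ and that $\bar H$ has distinct factors. In particular $K$ contains no linear form. After scaling, $H-H'$ is a quadric in $K$ divisible by $\ell$. It lies in both $\fb$ and $\fb'$, so it equals $\lambda\ell^2$. As $H-\lambda\ell^2$ is irreducible for $\lambda\ne0$, we obtain (a).

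Suppose that $b=h$, so $a=h'$. Write $\fb=(F_1,G_1)$ and $\fb'=(F_1',G_1')$, where $G_1$ is monic of degree $h'$ in $\xi$, and $G_1'$ is monic of degree $h$ in $\xi'$. Then $G_1'$ can replace $H$, and $G_1$ can replace $H'$, as generators of $K$. So $F_1$ and $F_1'$ generate the same nonzero ideal of
\[
S/(G_1,G_1')=\Q[\Pi]/(G_1)\otimes_{\Q[\ell]}\Q[\Pi']/(G_1').
\]
They are therefore proportional in this ring. The two factors are free over $\Q[\ell]$ and intersect in $\Q[\ell]$, so both elements are proportional to some $\ell^j$. Finally, if $h\ge3$, then $\bar H'$ is proportional to $\xi^{h'}$ modulo $\xi'^3$. The sum of the squares of its roots vanishes, so all factors of $H'$ lie in $\Pi$.
\end{proof}

\section{Blow-ups and projective bundles}\label{sec:diffeo}

In Sections~\ref{sec:diffeo}--\ref{sec:many}, $X$ and $X'$ are pentagonal. Recall from \cite[Lemma 5.2]{CMS} that sums of line bundles over a projective space are determined by their ranks and Chern classes.

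\begin{lemma}\label{lem:quat}
Let $C$ be a sum of $2m$ line bundles over $\CP^n$ with $c(C)=c(\bar C)$. Then $C$ has an antilinear automorphism which is homotopic to the identity through real linear automorphisms.
\end{lemma}

\begin{proof}
It suffices to find a quaternionic structure $J$ on $C$, for then $\cos\theta+J\sin\theta$ is the required homotopy. If $2m\le n$, the Chern classes determine the degrees of the summands. So $C$ has the form $A\oplus\bar A$, which is quaternionic.

Let $2m>n$. Put $L=\cO(1)$ and $\omega=L+\bar L-2\in K(\CP^n)$. The leading term of the Chern character of a self-conjugate class is an integer multiple of an even power of $c_1(L)$. Hence $[C]$ is an integer polynomial in $\omega$, with constant term $2m$. Since $\omega^i$ is the sum of $(L-1)\omega^{i-1}$ and its conjugate, $[C]=A+\bar A$ for a class $A$ of rank $m$. As $2n<4m$, the quaternionification of $A$ is represented by a bundle of quaternionic rank $m$. Its underlying complex bundle is stably isomorphic to $C$, hence isomorphic to $C$.
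\end{proof}

\begin{proposition}\label{prop:normal}
Suppose that $X$ and $X'$ have presentations with the same $p,q,k,l,r$ and with $v'=v$, $y'=\epsilon y$, $z'=\delta z$, where $\epsilon,\delta=\pm1$. Then $\varphi$ is realizable.
\end{proposition}

\begin{proof}
Let $L_w$ denote a line bundle with first Chern class $w$. Put
\[
E_1=\bigoplus L_{-\alpha_iv},\quad E_2=\bigoplus L_{-\beta_jv},\quad
\tilde E_1=\bigoplus L_{-\delta\alpha_i'v},\quad \tilde E_2=\bigoplus L_{-\delta\beta_j'v}.
\]
Intersecting $I:Y$ with $\Q[v,z]$ gives $(V,Z)=(V,Z')$. Thus $E_1\cong\tilde E_1$ over $\CP^{p-1}$.

(I) Assume that $q=1$. Then $X$ is the blow-up of
\[
M=P(E_1\oplus E_2)\longrightarrow\CP^{p+r-1}
\quad\text{along}\quad \Sigma=P(E_1|_{\CP^{p-1}}),
\]
and $y$ is the exceptional class. The blow-down multiplies $\bT$ and $\bU$ by the coordinate $\bY$. It is injective in cohomology, so
\begin{equation}\label{eq:blowdown}
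I\cap\Q[v,z]=\Bigl(v^{p+r},\ Z\prod(z-\beta_jv)\Bigr).
\end{equation}
Hence there is an isomorphism $\psi\colon E_1\oplus E_2\to\tilde E_1\oplus\tilde E_2$ over $\CP^{p+r-1}$. It also follows that $E_2\cong\tilde E_2$ over $\CP^{p-1}$.

We may assume that $\psi$ respects the two summands over $\CP^{p-1}$. If $k,l<p$, then $E_i$ and $\tilde E_i$ have the same line summands, and this is clear. Otherwise $k+l>p$, and $\pi_{2i}(U(k+l))=0$ for $i<p$. Any two isomorphisms over $\CP^{p-1}$ are then homotopic, and we deform $\psi$ by homotopy extension.

Projectivize $\psi$, and follow it by fiberwise conjugation if $\delta=-1$. We get a diffeomorphism $f\colon(M,\Sigma)\to(M',\Sigma')$ which pulls $v'$ and $z'$ back to $v$ and $\delta z$. The normal bundle of $\Sigma$ is $\nu=\nu_1\oplus\nu_2$, where $\nu_1=L_v^{\oplus r}$ and $\nu_2=L_z\otimes E_2$. The normal derivative of $f$ is triangular. So it is homotopic to its diagonal part $A$, which is complex linear on $\nu_1$, and linear or antilinear on $\nu_2$ according to $\delta$. Give $\nu'$ its own complex structure multiplied by $\epsilon$. Let $C$ be the sum of those $\nu_i$ on which $A$ is now antilinear.

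We have $TU=\prod(\rho-y)$, where $\rho$ runs over the Chern roots of $\nu$. Comparing the two descriptions of $I:y$ gives
\[
T'U'-\epsilon^{l+r}TU\in I\cap(V,Z).
\]
Reducing modulo $(V,Z)$ shows that $c(C)=c(\bar C)$. Setting $y=0$ maps $I\cap(V,Z)$ into the ideal \eqref{eq:blowdown}. It sends $TU$ to the nonzero class $[\Sigma]\in H^*(M)$, and $T'U'$ to $\delta^l[\Sigma]$. Therefore $\epsilon^r(\epsilon\delta)^l=1$, that is, $C$ has even rank.

Suppose that $C\ne0$. Since $c_1(C)=0$, we have $k=1$ if $C\supset\nu_2$, and $p=1$ if $C=\nu_1$. In both cases $\Sigma$ is a projective space, and Lemma~\ref{lem:quat} applies. So in all cases $A$ is homotopic to a complex linear isomorphism. By uniqueness of tubular neighborhoods, $f$ is isotopic to a diffeomorphism which equals this isomorphism near $\Sigma$. That diffeomorphism lifts to the blow-ups and pulls $y'$ back to $\epsilon y$.

(II) Assume that $q\ge2$. Intersecting $I:V$ with $\Q[v,y]$ gives $(v-\epsilon y)^r\equiv(v-y)^r$ modulo $y^2$, so $\epsilon=1$. Reduce the relation $Z'T'\in I$ modulo $v$ and divide by $z^k$. This gives $(\delta z-y)^l\in(y^q,(z-y)^l)$, so $\delta=1$. Thus $u'=u$ and $t'=t$, and the situation is symmetric under (C1). If $r=1$, we are done by (I). Let $r\ge2$. We have $Z'\equiv Z$ and $T'\equiv T$ modulo $v^p$. Since $I:v^p=(y^q,u^r,ZT)$, a comparison of degrees gives
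\begin{equation}\label{eq:chern}
Z'T'-ZT\in v^p(y^q,u^r).
\end{equation}
We may assume that $(Z',T')\ne(Z,T)$.

Choose isomorphisms $E_i\to\tilde E_i$ over $\CP^{p-1}$. Applied to the coordinates $\bZ$ and $\bT$, they give a diffeomorphism between the open sets $\{\bV\ne0\}$ of $X$ and $X'$. The rest of $X$ lies in the open set $\{\bY\ne0,\ \bU\ne0\}$. This set is the projectivization of $E=(L_y\otimes E_1)\oplus E_2$ over the total space of $L_v^{\oplus p}\to\CP^{q-1}\times\CP^{r-1}$. Off the zero section, our diffeomorphism is induced by an isomorphism $\psi\colon E\to E'$. Let $D$ be the unit disc bundle. It suffices to extend $\psi|_{\partial D}$ over $D$. Indeed, the resulting diffeomorphism is equivariant in homogeneous coordinates, so it induces $\varphi$.

The difference class of $\psi$ lies in the torsion free group $K(D,\partial D)$. Its Chern character is the Thom class multiplied by the power series $(\ch E-\ch E')/v^p$. To see this, make the same construction for arbitrarily large $q$ and $r$, and restrict to the zero section. By \eqref{eq:chern} and Newton's identities, this series lies in $(y^q,u^r)$. So $\psi$ extends stably. It remains to check that we are in the stable range $k+l\ge\dim_\C D=p+q+r-2$.

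Let $j$ be minimal such that $a=\sum\alpha_i^j-\sum\alpha_i'^j$ or $b=\sum\beta_i^j-\sum\beta_i'^j$ is nonzero. Then $p\le j\le\max(k,l)$. Up to nonzero constants, the terms of degrees $j$ and $j+1$ of $\ch E-\ch E'$ are $(a+b)v^j$ and $v^j(ay+\kappa v)$ for some $\kappa$. They are not both zero. Hence $v^{j-p}w\in(y^q,u^r)$ for some nonzero $w\in\langle v,y\rangle$. The hard Lefschetz theorem for the ample class $v=y+u$ on $\CP^{q-1}\times\CP^{r-1}$ gives $j-p\ge q+r-3$. Thus $k+l\ge j+1\ge p+q+r-2$.
\end{proof}

For the next construction, let $a\in\{1,2\}$ and let $\mu_a$ be the group of $a$th roots of unity. Let $N$ be a closed connected orientable orbifold with a marked point and a chart $\C^d/\mu_a$ at that point, and assume that $N$ is smooth elsewhere. Let $\hat N$ be obtained by replacing a ball in this chart with the disc bundle of $\cO(-a)\to\CP^{d-1}$. Let $e$ be the class dual to the zero section. Then $H^*(\hat N;\Q)$ is generated by $H^*(N;\Q)$ and $e$.

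\begin{lemma}\label{lem:glue}
Let $N$ and $N'$ be as above, with the same $a$. Let $\phi\colon H^*(\hat N')\to H^*(\hat N)$ be an isomorphism of torsion free rings with $\phi(e')=\pm e$. Suppose that $\phi=g^*$ on $H^*(N';\Q)$, where $g\colon N\to N'$ is a diffeomorphism preserving the marked points. Then $\phi$ is realizable.
\end{lemma}

\begin{proof}
After an isotopy, $g$ is given near the marked point by some $A\in O(2d)$. Let $A_0$ be the identity if $\phi(e')=e$, and complex conjugation otherwise. Computing the degree of $\phi$ from $H^{2d}(N';\Q)$, and again from $e'^d\ne0$, gives $\det A=\det A_0$. A path from $A$ to $A_0$ in $O(2d)$ commutes with $\mu_a$, so we may assume that $A=A_0$. Then $g$ lifts to a diffeomorphism $\hat N\to\hat N'$ which induces $\phi$.
\end{proof}

The lemma applies when three consecutive blocks $P_0,P_1,P_2$ are linear and span a sublattice of index $a\in\{1,2\}$. The polytope of $X$ is then $\Delta^{p_3}\times\Delta^{p_4}$ with one vertex cut off. The equivariant diffeomorphism type of a moment-angle manifold depends only on the combinatorial type of the polytope \cite{BM}. Hence
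\begin{equation}\label{eq:N}
X=\hat N,\qquad N=(S^{2p_3+1}\times S^{2p_4+1})/\TT^2,
\end{equation}
where the torus $\TT^2$ has character lattice $\Lambda/\Z P_1$, and its weights on the two spheres are the factors of $P_2P_3$ and $P_4P_0$. The marked point is where the coordinates of $P_3$ and $P_4$ vanish. We have $e=\pm P_1$ and $H^2(N;\Q)=\langle P_0,P_2\rangle$.

\section{Pentagonal manifolds with at most one linear block}\label{sec:few}

A block $P$ of $X$ \emph{matches} a block $P'$ of $X'$ if their classes in $S/I$ are proportional. In that case $K=I:P=I:P'$. Moreover, $I+\fm K=(P^*)+\fm K$, so
\begin{equation}\label{eq:star}
P^*\text{ and }P'^*\text{ are proportional in }K/\fm K.
\end{equation}
We first draw the consequences of a match. The next three lemmas are also used in Section~\ref{sec:many}.

\begin{lemma}\label{lem:match}
Suppose that $P\in\{V,Y\}$ matches $P'$ and that $\deg P^*\ge3$. Let $\Pi$ and $\Pi'$ be the planes given by \eqref{eq:towers}.
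\begin{enumerate}
\item If $P'\in\{V',Y'\}$, then $\Pi=\Pi'$ and $\fa(P)=\fa(P')$.
\item If $P'=Z'$, then $T'$ is pure, $\Pi=\langle y',t_1'\rangle$ and $\fa(P)=\fa(P')$.
\item If $P=V\sim P'$, then $P'$ is neither $Y'$ nor $U'$, and a change of presentation of $X'$ turns $P'$ into $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Pi\ne\Pi'$, then $P'^*=H'\in\fb$ by Lemma~\ref{lem:towers}. This contradicts \eqref{eq:star}, because $P^*=H$.

(2) Here $P'^*=U'V'\in\fb'$, so \eqref{eq:star} forces $\Pi\ne\Pi'$. Lemma~\ref{lem:towers} gives $T'\in\Q[\Pi]$ and $(Y',U'V')=(\ell^j,G_1')$, with $\deg G_1'=\deg P^*=p'+r'$. Thus $j=q'$. We claim that $\ell\sim y'$. This is clear if $q'=1$. Otherwise it follows from Lemma~\ref{lem:binary}, since $U'V'$ is not pure. Consequently $v'\notin\Pi$, so the factors of $T'$ coincide, and $\fb=(Y',T')$.

(3) By (C1), it suffices to consider $P'=Y'$ and $P'=Z'$. The first contradicts (1), since $v\in\Pi$ and $y'\notin\Pi'$. In the second, $Z'$ is pure and $z_1'\in\langle y',t_1'\rangle$ by (2). Hence $c'=0$ and (C2) applies.
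\end{proof}

\begin{lemma}\label{lem:Y}
Suppose that $Y\sim Y'$ and $l+r\ge3$. Suppose also that either $v'=\pm v$, or both $k+l\ge3$ and $p+r\ge3$. Then $\varphi$ is realizable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:match}(1), $\langle v,z\rangle=\langle v',z'\rangle$ and $(V,Z)=(V',Z')$. Reducing $I\cap(V,Z)$ modulo $y$ gives
\[
(v^{p+r},ZT)=(v'^{p'+r'},Z'T')\quad\text{in }S/(y)\cong\Q[v,z].
\]
If $v'\not\sim v$, Lemma~\ref{lem:binary} shows that $ZT\sim v'^{k+l}$ modulo $y$. Then $Z$ and $T$ are pure, $c=0$ and $z_1=\pm v'$. So after (C2) and (C0) we may assume that $v'=v$. The two equalities of ideals now give $p=p'$, $k=k'$, $r=r'$ and $l=l'$. Finally $z'\equiv\pm z$ modulo $v$, so Proposition~\ref{prop:normal} applies after (C0).
\end{proof}

\begin{lemma}\label{lem:onematch}
Suppose that $I$ contains no quadric and that $P$ matches $P'$. Assume that either $P$ is linear, or $X$ and $X'$ have no linear blocks. Then $\varphi$ is realizable.
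\end{lemma}

\begin{proof}
The neighbors of $P$ and $P'$ have degree at least two. By Lemma~\ref{lem:Y}, it suffices to achieve $Y\sim Y'$. Up to (C1) and the exchange of $X$ with $X'$, there are four cases.

(I) $P=V$. By Lemma~\ref{lem:match}, $\fa(P')=(y^q,u^r)$. Some neighbor of $P'$ is one of the pure blocks $V',Y',U'$, and so it is proportional to $Y$ or $U$. It is not $V'$, by Lemma~\ref{lem:match}(3) with $X$ and $X'$ exchanged. Now apply (C1) if necessary.

(II) $P=Y$ and $P'=Y'$. If $P$ is linear, there is nothing to prove. Otherwise $y'^q-\kappa y^q\in I$ for some $\kappa\neq0$. For degree reasons this form lies in $(ZT,TU,UV)\subset(v,t)^2$. As $y\notin\langle v,t\rangle$, we get $y'\sim y$.

(III) $P=Y$ and $P'=Z'$. By Lemma~\ref{lem:match}(2), $(V,Z)=(Y',T')$ with $T'$ pure. So $V\sim Y'$ or $V\sim T'$. By Lemma~\ref{lem:match}(3), the latter holds and we can turn $T'$ into $V'$. Its neighbor $P'$ becomes $Y'$ or $U'$, and we are in case (II).

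(IV) $P=Z$ and $P'=Z'$. Here $K=(Y,UV,T)=(Y',U'V',T')$, and $p+r=p'+r'$ by \eqref{eq:star}. By Lemma~\ref{lem:binary}, an equality $(Y,UV)=(Y',U'V')$ in two variables implies $Y\sim Y'$. This settles the case $\Pi=\Pi'$. Otherwise we use Lemma~\ref{lem:towers}.

In case (a), $T\sim T'$ has two independent factors $t_1,t_2$. Reducing modulo each of them gives $q=q'$ and $y'\equiv\pm y$ modulo $t_j$ for $j=1,2$. The two signs agree because $y\notin\langle t_1,t_2\rangle$. Hence $y'=\pm y$.

In case (b), the forms $\ell^j,G_1,G_1'$ give a basis of $K/\fm K$. By \eqref{eq:star}, both $UV$ and $U'V'$ are proportional to $\ell^j$ there. So $j=p+r$ and $\ell\not\sim y,y'$. Lemma~\ref{lem:binary} gives $q=q'=2$ and
\[
(p+r)v-ry\sim\ell\sim(p+r)v'-r'y'.
\]
Thus $G_1\sim y^2$, $G_1'\sim y'^2$ and $T\in\langle y^2,y'^2\rangle$. Since $y\notin\langle v,t\rangle$, this forces $T\sim y'^2$. Likewise $T'\sim y^2$. Hence $v,y,y'$ and $v',y,y'$ are both bases of $\Lambda$, and the two outer forms in the display are equal up to sign. Modulo $p+r$ this says $ry\equiv\pm r'y'$, which is impossible.
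\end{proof}

\begin{proposition}\label{prop:few}
If $X$ has at most one linear block, then $\varphi$ is realizable.
\end{proposition}

\begin{proof}
The ideal $I$ contains no quadric. Index the generator $P_i^*$ by $i$. Then the matrix $M$ of the syzygies \eqref{eq:syz} is skew-symmetric, with $M_{i,i+2}=P_{i+1}$ and $M_{i,i+1}=0$. Its $4\times4$ Pfaffians are the products $\pm P_iP_{i+1}$. The matrix $M'$ is obtained from $M$ by graded changes of basis.

Let $a=\min p_i$, and let $W$ be the span of the blocks of degree $a$. This is the lowest degree part of the ideal of entries of $M$, so $W=W'$. The blocks of degree $a$ are linearly independent, for $X$ and for $X'$. For $a=1$ this holds because there are at most two of them. For $a\ge2$, differentiation with respect to $t$ in the coordinates $v,y,t$, followed by setting $v=0$, shows that $Z$ and $T$ cannot occur in a linear relation. The forms $v^a,y^a,u^a$ are independent.

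For $\lambda\in W^*$, let $M(\lambda)$ be obtained by applying $\lambda$ to the entries of degree $a$ and replacing all other entries by zero. Its rank is unchanged by graded changes of basis. The rank is at most two exactly when $\lambda(P_i)\lambda(P_{i+1})=0$ for all adjacent blocks of degree $a$. Let $Q\subset\operatorname{Sym}^2W$ be the space of quadratic forms vanishing on this locus. Then $Q=Q'$, and $Q$ is spanned by the formal products of adjacent blocks of degree $a$.

Suppose that $Q\ne0$. A pentagon contains no $4$-cycle, so every nonzero reducible element of $Q$ has the form $P_i(\kappa P_{i-1}+\kappa'P_{i+1})$. Applying this to a product $P_j'P_{j+1}'\in Q$, we see that a block of $X$ is proportional to a block of $X'$. The same is true if $\dim W=1$.

In the remaining case, $a\ge2$ and $W$ is spanned by two non-adjacent blocks, for both $X$ and $X'$. Thus $\fa(P)=\fa(P')$ for the blocks $P$ and $P'$ lying between them, and $P$ matches $P'$ by \eqref{eq:colon}. In every case Lemma~\ref{lem:onematch} applies.
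\end{proof}

\section{Pentagonal manifolds with several linear blocks}\label{sec:many}

\begin{proposition}\label{prop:two}
If $p_0=p_2=1$ and $p_3,p_4\ge2$ for some labeling of the blocks of $X$, then $\varphi$ is realizable.
\end{proposition}

\begin{proof}
Put $\fa=(P_0,P_2)$. If $p_1=1$, the quadrics in $I$ are $P_1\langle P_0,P_2\rangle$. If $p_1\ge2$, there are no quadrics, and $\langle P_0,P_2\rangle$ is the span of the linear entries of the syzygy matrix. In both cases $X'$ has a labeling of the same kind with $\fa'=\fa$. By \eqref{eq:colon}, $P_1$ matches $P_1'$. Comparing the degrees of the generators, we may arrange that $p_i=p_i'$ for all $i$ and that $p_4\le p_3$.

Suppose first that $p_1>p_4$. By Lemma~\ref{lem:onematch}, we may assume that neither $P_0'$ nor $P_2'$ is proportional to $P_0$ or $P_2$. Restrict $I$ to the line $P_0'=0$ of the projective plane, and take its quotient by the restriction of $\fa$. The two presentations give
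\[
(P_1,P_3,P_4)=(P_1',P_3')\quad\text{on this line}.
\]
The form $P_4$ does not vanish at the common zero $\eta$ of $\fa$. Hence $p_3=p_4$, and $P_3\sim P_4$ on this line. The same then holds on the line $P_2'=0$. So $dP_3(\eta)\sim dP_4(\eta)$. The linear form $dP_i(\eta)$ lies in the span of the factors of $P_i$, and it is nonzero at $\eta$. Up to (C1), the pair $\{P_3,P_4\}$ is $\{Z,T\}$, $\{T,U\}$ or $\{U,V\}$. In the first case the two spans meet inside $\Q v$, and $v(\eta)=0$. In the other cases they meet trivially. This is a contradiction.

From now on $p_1\le p_4$. Then $I$ vanishes in degree $p_1$, so $P_1\sim P_1'$. Up to changes of presentation and the exchange of $X$ with $X'$, there are four cases.

(I) $P_1=V$. By Lemma~\ref{lem:match}(3), we may assume that $P_1'=V'$. Then $v'=\pm v$, and $\fa=\fa'$ gives $y'=\pm(y+jv)$ for some $j$. Modulo $v$, the quotient of $I$ by $y$ is $(z^k,t^l)$, with $k,l\ge2$. So after (C1) we have $Z'\equiv\pm z^k$ modulo $v$. The ideal $I_1=I+(v^2,vy)$ is obtained from $I$ by replacing $p$ with $1$. It contains $yZ$ and $y'Z'$, hence $jvz^k$. But $z^k\notin I_1:v=(y,u,ZT)$. Therefore $j=0$, and Lemma~\ref{lem:Y} applies.

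(II) $P_1=Y$ and $P_1'=Y'$. Lemma~\ref{lem:Y} applies directly.

(III) $P_1=Z$ is not pure. Then we may take $P_1'=Z'$, and $\langle v,z\rangle=\langle v',z'\rangle$. Lemma~\ref{lem:binary} applied to \eqref{eq:blowdown} gives $v'=\pm v$. The first of the ideals $I:v^j$ to contain a linear form is $I:v^p=(y,u^r,ZT)$. As $r\ge2$, we get $y'=\pm y$, and Lemma~\ref{lem:Y} applies.

(IV) $P_1=Z=z_1^k$ and $c\ne0,1$. The classes $P_0,P_2,z_1$ span a sublattice of index $|c|$. We work modulo $z_1$, where $t_1=cv-y$ and $I\cap\fa$ becomes
\[
J=(v^py,\ u^rt_1),\qquad p,r\ge2.
\]

Suppose that $P_1'=Y'$. Then the index is one, so $c=-1$, and $J$ has the pure minimal generator $v'^{p'+r'}$. Write the two generators of $J$ as $w_1^{m_1}s_1$ and $w_2^{m}s_2$, with $m_1\le m$. Then $v'^{m+1}$ is proportional to $w_2^ms_2$ modulo $w_1^2s_1$. Scale $w_2$ and $s_2$ so that they agree at $w_1=0$. Then $v'\sim mw_2+s_2$, and $s_2=cw_2$ at $s_1=0$. Evaluating there gives $\bigl((m+c)/(m+1)\bigr)^{m+1}=c$, which is false for $c=-1$. So we may assume that $P_1'=Z'$, with $c'\ne0,1$ and $|c'|=|c|$.

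We claim that one of $v'^{p'}y'$ and $u'^{r'}t_1'$ is proportional to one of $v^py$ and $u^rt_1$. If $p\ne r$, take the generator of lower degree. If $p=r$, the Jacobian of the two generators is proportional to
\[
v^{p-1}u^{p-1}\bigl(py^2-(p-1)cvy-cv^2\bigr).
\]
If the claim failed, $(v'u')^{p-1}$ would divide the last factor. Then $p=2$ and $2y^2-cvy-cv^2=\kappa v'u'$ with $|\kappa|\in\{1,2\}$. Since $v',u'$ is a basis of $\Lambda/\Z z_1$, the discriminants give $(c+4)^2=16+\kappa^2\in\{17,20\}$. This proves the claim.

In particular, one of $y',t_1'$ is proportional to one of $y,t_1$. This holds in $\Lambda$ itself, because $z_1\notin\fa$. If $k\ge2$, Lemma~\ref{lem:onematch} finishes the proof. Let $k=1$.

The pair $v,y$ is a basis of $\Lambda/\Z z_1$, while $u,t_1$ span a sublattice of index $|c-1|$. So a crossed relation $v'^{p'}y'\sim u^rt_1$ forces $c=2$. For $c=2$, the substitution $(v,y,u,t_1)\mapsto(u,t_1,-v,-y)$ gives a second description of the marked orbifold $N$ of \eqref{eq:N}, obtained by permuting and conjugating coordinates. When $|c|\le2$ we shall only use $N$ and $N'$. So we may assume that $u'^{r'}t_1'\sim u^rt_1$ or $v'^{p'}y'\sim v^py$. In either case $p=p'$ and $r=r'$.

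In the first case, we may take $u'=u$ and $t_1'=\pm t_1$. Then $|c-1|=|c'-1|$, so $c=c'$. Suppose that $t_1'=-t_1$. Then $(c-1)(v+v')=-2u$, so $|c-1|\le2$. Reducing $J$ modulo $u^2$ gives $pv+y\sim pv'+y'$. Since
\[
(c-1)(pv+y)=(p+1)t_1-(p+c)u,
\]
this gives $c=-p\le-2$, a contradiction. So $t_1'=t_1$, whence $v'=v$ and $y'=y$. This reduces the first case to the second.

In the second case, we may take $v'=v$ and $y'=\epsilon y$ modulo $z_1$. Suppose that $|c|\ge3$. In $\Lambda$ we have $y'=\epsilon y$ and $v'=v+jz_1$. Modulo $\fa$ this gives $1-jc=\pm1$. Hence $j=0$, and Lemma~\ref{lem:Y} applies. Suppose that $|c|\le2$. Comparing $u'^rt_1'$ with $u^rt_1$ modulo $v^2y$ gives
\[
r+c'=\epsilon(r+c),\qquad c'=\epsilon^{r+1}c.
\]
If $\epsilon=-1$, then $c=c'=-r$ with $r$ odd, which is impossible. So $\epsilon=1$ and $c=c'$. Thus $N$ and $N'$ have the same weights, and Lemma~\ref{lem:glue} applies.
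\end{proof}

\begin{proposition}\label{prop:one}
If exactly one of the five generators of $I$ is a quadric, then $\varphi$ is realizable.
\end{proposition}

\begin{proof}
The two linear blocks forming the quadric are the same for $X$ and $X'$, up to sign and order. If one of them is $V$ or $V'$ in some presentation, Lemma~\ref{lem:match}(3) lets us assume that $V\sim V'$ and $Y\sim Y'$. Then Lemma~\ref{lem:Y} applies. So we may assume that the quadric is $YZ$, or $ZT$ with $c\ne0,1$, and likewise for $X'$.

Each factor $w$ of the quadric is dual to a divisor, which is a projective bundle over a projective space. Its second cohomology group is $\Lambda$ modulo the other factor. The table gives its ideal of relations, the hyperplane class $x$ of its base, and the index of the sublattice spanned by $x$ and $w$.
\[
\begin{array}{c|c|c|c|c}
\text{quadric}&w&\text{relations}&x&\text{index}\\ \hline
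YZ&y&(v^p,TU)&v&1\\
YZ&z_1&(v^{p+r},T)&v&1\\
ZT&z_1&(y^q,UV)&y&|c|\\
ZT&t_1&(u^r,VY)&u&|c-1|
\end{array}
\]
In the last two rows, $\pm x$ is determined by the ring. Indeed, let $\ell\ne\pm y$ be the base class of another such bundle with the ring of the third row. By Lemma~\ref{lem:binary}, $q=2$ and $\ell\sim(p+r)v-ry$, and the fiber relation is $y^2$. This requires $\ell,y$ to be a basis, which it is not. The fourth row follows by (C1). Since $|c|$ and $|c-1|$ are not both $1$, the quadrics of $X$ and $X'$ are of the same kind.

(I) Both quadrics are $YZ$. By Lemma~\ref{lem:Y}, we may assume that $Y\sim Z'$ and $Z\sim Y'$. By Lemma~\ref{lem:match}(2), $T$ and $T'$ are pure, and $t_1'\equiv\pm v$ modulo $z_1$. Work modulo $z_1$. Then $v'^{p'+r'}$ is a minimal generator of $(v^p,u^r(cv-y)^l)$, and $v,v'$ is a basis. Lemma~\ref{lem:binary} gives
\[
v'=\pm(\theta v-y),\qquad\theta=\frac{r+lc}{r+l}.
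\]
The relation $z_1'=t_1'+y'-c'v'$ reads $\pm y=\pm v-c'v'$. Hence $c'=\pm1$ and $\theta=\pm1$. By symmetry $c=\pm1$, and then $\theta=\pm1$ forces $c=1$. Now (C2) exchanges $Y$ and $Z$, and Lemma~\ref{lem:Y} applies.

(II) Both quadrics are $ZT$. By (C1), we may assume that $z_1'=\pm z_1$, $t_1'=\pm t_1$ and $c\ge2$. The indices give $c'=c$. Modulo $t_1$ we have $y'=\pm y$ and $p+r=p'+r'$. Reducing the relations modulo $y^2$ gives $(p+r)v'-r'y'=\pm((p+r)v-ry)$. So, modulo $t_1$,
\begin{equation}\label{eq:alt}
(v',y')=\pm(v,y)\text{ and }p'=p,\quad\text{or}\quad(v',y')=\pm(u,-y)\text{ and }p'=r.
\end{equation}
In the second alternative, $z_1'=\pm z_1$ forces $c=2$. The same argument applies modulo $z_1$, with $1-c<0$ in place of $c$. There only the first alternative is possible. So $p'=p$, and we may assume that $(v',y')\equiv(v,y)$ modulo $z_1$.

Suppose that the second alternative of \eqref{eq:alt} holds. Then $c=2$ and $p=r$. A neighborhood of the divisor $\{\bZ=0\}$ is
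\[
\{(\bY,\bU,\bV,\zeta): |\bY|=1,\ |\bU|^2+|\bV|^2=1,\ \zeta\in\C\}/\TT^2,
\]
where $\zeta$ has weight $y-2v=-u-v$. Choose a smooth function $\theta(|\zeta|)$ which equals $\pi/2$ near $0$ and vanishes for large $|\zeta|$. For $\zeta\ne0$, define an equivariant diffeomorphism which fixes $\bY$ and $\zeta$ by
\[
(\bU,\bV)\longmapsto\cos\theta\,(\bU,\bV)+\sin\theta\,\frac{\bar\zeta}{|\zeta|}\,(\bar\bV,-\bar\bU).
\]
Near $\zeta=0$, the induced map on the quotient is $[\bY,\bU,\bV,\zeta]\mapsto[\bY,\bar\bV,-\bar\bU,\bar\zeta]$. So it extends to a diffeomorphism of $X$. It is supported near the divisor, hence acts trivially modulo $z_1$. Modulo $t_1$ it sends $(v,y)$ to $(-u,y)$. Composing with it, we may assume that the first alternative holds.

Since $v\notin\langle z_1,t_1\rangle$, the sign in that alternative is $+$. Then $v'-v$ and $y'-y$ lie in $\Z z_1\cap\Z t_1=0$. It follows that $z_1'=z_1$ and $t_1'=t_1$, so the presentations coincide.
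\end{proof}

\begin{proposition}\label{prop:four}
If $X$ has at least four linear blocks, then $\varphi$ is realizable.
\end{proposition}

\begin{proof}
If all blocks are linear, then $X$ and $X'$ are diffeomorphic to $\CP^2\#2\overline{\CP^2}$. All automorphisms of its intersection form are realizable by Wall \cite{Wall}.

Otherwise $d\ge3$, the ideal $I$ has three quadratic generators, and $X'$ also has exactly one non-linear block. After changes of presentation, each of $X$ and $X'$ is of one of these kinds:
\begin{enumerate}
\item[(i)] $p=q=k=1$;
\item[(ii)] $V$ is the non-linear block and $c=-1$;
\item[(iii)] $V$ is the non-linear block and $c\ge3$.
\end{enumerate}
A \emph{splitting} is a decomposition $\Lambda=\Z w\oplus\Lambda_0$ with $w\Lambda_0\subset I$. By Poincar\'e duality $w^d\notin I$, so the third quadric can be taken in $\Q[\Lambda_0]$. The common zeros of the quadrics are then the point $\Lambda_0^\perp$ and points on the line $w=0$. In (i) and (ii), \eqref{eq:N} holds with $a=1$ and provides a splitting.

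In (iii), the zeros of the quadrics are represented by the primitive vectors
\[
\eta_1=(1,0,0),\qquad\eta_2=(1,1,c-1),\qquad\eta_3=(1,c,0)
\]
in the coordinates $(v,y,t_1)$. The primitive form which vanishes at two of them has absolute value $c$, $c-1$ or $c(c-1)$ at the remaining vector $\eta_1$, $\eta_2$ or $\eta_3$. These numbers are distinct and greater than $1$, so there is no splitting. Hence $X'$ is also of kind (iii), $c'=c$ and $\eta_i'=\pm\eta_i$. We may take $\eta_3'=\eta_3$. We have $\eta_1\equiv\eta_3$ modulo $c$ and $\eta_2\equiv\eta_3$ modulo $c-1$. So $\eta_1'=\eta_1$, and $\eta_2'=\eta_2$ unless $c=3$. If $c>3$, the presentations therefore coincide. If $c=3$, they coincide modulo $t_1$, and Lemma~\ref{lem:glue} applies with $P_1=T$ and $a=2$.

It remains to treat $X=\hat N$ and $X'=\hat N'$ of kinds (i) or (ii). In (i), $N$ is a toric manifold with $b_2=2$. In (ii), cutting along $|\bU|=|\bT|$ shows that $N$ is the union of two disc bundles of degree $2$ over $\CP^{d-1}$, glued by an orthogonal map; compare \cite[Section 3]{CP}. The manifolds $P(\cO\oplus\cO(2))$, $\CP^d\#\CP^d$ and $\CP^d\#\overline{\CP^d}$ have the same description, with degree $2$ or $1$. Call these four manifolds \emph{doubles}. The unique quadric of a double is the product of the primitive classes of the two zero sections, and the index of the lattice they span is the degree. So every isomorphism between the cohomology rings of two doubles is realizable: apply Lemma~\ref{lem:glue} to the identity or the conjugation of $\CP^d$ or of $\CP(1,\dots,1,2)$.

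If the splitting is unique, then $\varphi$ restricts to an isomorphism $H^*(N')\to H^*(N)$. Either both $N$ and $N'$ are toric, or the quadric shows that both are doubles. If there is a second splitting $\Z\tilde w\oplus\tilde\Lambda_0$, then $\tilde w\in\Lambda_0$, so the factors of the quadric of $N$ form a basis of $\Lambda_0$. Then $X$, and likewise $X'$, is a connected sum of three projective spaces, and its three splittings come from the three summands. So we can choose doubles $N$ and $N'$ such that $\varphi$ restricts as before. In all cases the restriction is realizable, by the Choi--Park theorem or by the preceding paragraph. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{Three-stage generalized Bott manifolds}\label{sec:bott}

We begin with sums of line bundles over a two-stage tower. For rank two bundles over Bott manifolds, the corresponding statement is due to Ishida \cite[Theorem 3.1]{Ish}.

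\begin{proposition}\label{prop:split}
Let $B=P(\bigoplus_{j=0}^m\cO(a_j))$ over $\CP^n$. Let $E$ and $E'$ be sums of $h$ line bundles over $B$ with $c(E)=c(E')$. If $h\le\max(n,m)$, or $h\ge n+m$, or $h=n+m-1$ is odd, then $E\cong E'$.
\end{proposition}

\begin{proof}
We have $H^*(B)=\Z[x,y]/(x^{n+1},G)$ with $G=\prod(y+a_jx)$. The bundles are stably isomorphic, since $K(B)$ is torsion free. The obstructions to an isomorphism lie in the groups $H^{2i}(B;\pi_{2i}(U/U(h)))$. The coefficients vanish for $i\le h$, and also for $i=h+1$ when $h$ is odd. This proves the last two cases.

(I) Let $h\le m$. Then the Chern classes already agree modulo $x^{n+1}$, and so do the Chern characters. Write $E=\bigoplus_sE_s\otimes L_{sy}$, with each $E_s$ a sum of line bundles pulled back from $\CP^n$, and similarly for $E'$. The series $e^{sy}$ are linearly independent, so $\ch E_s=\ch E_s'$ on $\CP^n$. Hence $E_s\cong E_s'$ for every $s$.

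(II) Let $h\le n$. Write $B=(S^{2n+1}\times S(W))/\TT^2$, where $W$ is the representation with weights $y+a_jx$. Regard $E$ and $E'$ as representations of $\TT^2$, and cancel their common summands. Now the power series $\ch E-\ch E'$ is divisible by $G$. The weights of $W$ are primitive, so $E-E'$ is divisible by $\lambda_{-1}(W)$ in the representation ring. Hence, for some representation $C$, there is an equivariant isomorphism
\[
\Phi\colon E\oplus C\longrightarrow E'\oplus C\quad\text{over }S(W).
\]

Fix a prime power $p^N$, and let $\Gamma\subset\TT^2$ be the kernel of the character $p^Nx$. We show that $E$ and $E'$ are $\Gamma$-isomorphic over $S(W)$. The isotropy groups of $\Gamma$ on $S(W)$ are cyclic $p$-groups. Let $A\subset\Gamma$ be a subgroup with $s=\dim W^A>0$, and let $\chi$ be a character of $A$. The difference $E_\chi-E'_\chi$ of the isotypic parts is divisible by $\lambda_{-1}(W^A)$. So $E_\chi$ and $E_\chi'$ have equal ranks, and their weights have equal power sums in degrees less than $s$. They have no common weight. By Newton's identities, either both are zero or both have rank at least $s$. In the first case we call $(A,\chi)$ \emph{missing}.

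For a missing pair, $\Phi$ restricts to an automorphism of $C_\chi$ over $S(W^A)$. We have
\[
K^{-1}_\Gamma(S(W^A))=K^{-1}_{\Z/p^N}(P(W^A))=0.
\]
So, after enlarging $C$, this automorphism is equivariantly homotopic to the identity. Choose such a homotopy for each missing pair whose restrictions to proper subgroups are not missing. The subgroups of an isotropy group form a chain. So every missing pair restricts to exactly one of these minimal pairs, and we obtain compatible homotopies on all missing isotypic parts.

We now deform $\Phi$ to the form $\psi\oplus1_C$, by induction over an equivariant cell decomposition of $P(W)$. On the missing isotypic parts we use the chosen homotopies. A cell with isotropy group $A$ has dimension at most $2s-2$. For every $\chi$ which is not missing, the pair $(U(E_\chi\oplus C_\chi),U(E_\chi))$ is $2s$-connected. So the deformation extends over the cell. This gives the required $\Gamma$-isomorphism $\psi$.

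Thus $E$ and $E'$ are isomorphic over the Borel construction of $\Z/p^N$ on $P(W)$, for every $N$. The telescope of these spaces maps by a mod $p$ homology equivalence to the Borel construction of the circle on $P(W)$. The bundles on $B$ are pulled back from the latter space. We use two facts from \cite[\S3]{Sul}. Homotopy classes of maps to the completion $BU(h)^\wedge_p$ turn telescopes into inverse limits. Two maps from a finite complex to $BU(h)$ are homotopic if they become so in every $BU(h)^\wedge_p$. It follows that $E\cong E'$ over $B$.
\end{proof}

For the rest of this section, $X=P(E)\to B$ and $X'=P(E')\to B'$ are three-stage generalized Bott manifolds. They give tower structures on $I$, with $\Pi=H^2(B;\Q)$ and with $H$ the Chern polynomial of $E$. If $E$ is pulled back from $\CP^{n_1}$ up to a twist by a line bundle, then $X$ is a fiber product over $\CP^{n_1}$, and its last two stages can be exchanged. If $B$ is a product, the first two stages can be exchanged. We call these operations \emph{reorderings}.

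\begin{lemma}\label{lem:reorder}
If $n_3\ge2$, then $X'$ can be reordered so that $\Pi'=\Pi$. If $\Pi'=\Pi$ and $X$ satisfies \eqref{eq:range}, then $\varphi$ is realizable.
\end{lemma}

\begin{proof}
Suppose that $n_3\ge2$ and $\Pi\ne\Pi'$. Write $\fb'=(x'^{n_1'+1},G')$. Lemma~\ref{lem:towers} gives $H'\in\Q[\Pi]$ and $\fb'=(\ell^j,G_1')$ with $\deg G_1'\ge3$. If $\ell\not\sim x'$, then $G'\sim\ell^j$. This follows from the degrees if $\deg G'=2$, and from Lemma~\ref{lem:binary} otherwise. Then $B'$ is a product, so we may assume that $\ell\sim x'$. The differences of the factors of $H'$ lie in $\Pi\cap\Pi'=\Q x'$. So we can exchange the last two stages of $X'$. The new plane is spanned by $x'$ and a factor of $H'$, and hence equals $\Pi$.

If $\Pi=\Pi'$, the Choi--Park theorem gives a diffeomorphism $g\colon B\to B'$ which induces $\varphi$ on $H^*(B')$. Modulo $H^2(B)$, the isomorphism $\varphi$ preserves the tautological class up to sign. So $g^*E'$ or its conjugate, twisted by the line bundle dictated by $\varphi$, has the same Chern classes as $E$. It is isomorphic to $E$ by Proposition~\ref{prop:split}, and the resulting diffeomorphism induces $\varphi$.
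\end{proof}

\begin{proposition}\label{prop:line}
If $n_3=1$, then $X$ and $X'$ are diffeomorphic.
\end{proposition}

\begin{proof}
The numbers $n_i+1$ are the degrees of the generators of $I$. So every reordering of $X$ or $X'$ has a stage $\CP^1$ and satisfies \eqref{eq:range}. By Lemma~\ref{lem:reorder}, we may assume that $n_3'=1$ and $\Pi\ne\Pi'$. Write $X=P(\cO\oplus L)$ and $X'=P(\cO\oplus L')$.

Suppose that $H\sim H'$. A factor $w$ of $H$ is dual to a section of $X\to B$. The quotient of $H^*(X)$ by the annihilator of $w$ is $H^*(B)$, and $w$ maps to $\pm c_1(L)$. So there is an isomorphism $H^*(B')\to H^*(B)$ sending $c_1(L')$ to $\pm c_1(L)$. It is realizable by the Choi--Park theorem, and hence $X\cong X'$.

We may therefore assume that Lemma~\ref{lem:towers}(b) holds. If $j=2$, both manifolds are three-stage Bott manifolds, which are classified by their cohomology rings \cite[Theorem 7.1]{CMS}. Let $j\ge3$. Completing squares, write $G_1=\xi^2-\kappa\ell^2$ and $G_1'=\xi'^2-\kappa'\ell^2$. Since $H$ is reducible,
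\[
H\sim G_1'-\lambda G_1\quad\text{with}\quad\lambda(\kappa'-\lambda\kappa)=0,
\]
and symmetrically for $H'$.

(I) $\kappa=\kappa'=0$. Then $B$ is a $\CP^{j-1}$-bundle over $\CP^1$ with base class proportional to $\xi$, and $c_1(L)\in\Q\xi$. We reorder $X$ to type $(1,1,j-1)$ and apply Lemma~\ref{lem:reorder}.

(II) Exactly one of $\kappa,\kappa'$ vanishes, say $\kappa$. Then $H\sim G_1'$ and $H'\sim\xi^2$. So $X'=B'\times\CP^1$, where $B'$ is a $\CP^1$-bundle with fiber relation $G_1'$. After reordering $X'$ we have $H\sim H'$, and we are done.

(III) $\kappa\kappa'\ne0$. Then $B=P(\cO\oplus\cO(a))$ over $\CP^{j-1}$ with $a>0$. We can write
\[
H^*(B;\Q)=\Q[x_1,x_2]/(x_1^j,\ x_1^2-x_2^2),
\]
where $x_1$ and $a(x_1+x_2)/2$ form a basis of $H^2(B)$. The equation $\ell^j=0$ forces $\ell$ to be proportional to $x_1$ or $x_2$, and then $\xi$ is proportional to the other. So, up to sign, $c_1(L)=bx_1$ or $c_1(L)=bx_2$ for an integer $b>0$, with $a\mid2b$ in the second case. Denote the two manifolds by $X_1(a,b)$ and $X_2(a,b)$. If $a\mid b$, the classes $bx_1$ and $bx_2$ have equal squares and are congruent modulo $2$. Then $X_2(a,b)\cong X_1(a,b)$ by Proposition~\ref{prop:split}. So we use $X_2(a,b)$ only when $2b/a$ is odd. The same description applies to $X'$, and it remains to classify these manifolds.

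For $X_i(a,b)$, the lattice $\Lambda$ is generated by $H^2(B)$ and $b(x_i+x_3)/2$, where $x_3^2=x_1^2$. The three classes $\pm x_s$ are determined by the ring, up to order. Indeed, they diagonalize the pencil of quadrics in $I$, and they take the values $\pm1$ at its primitive zeros. The lattice is invariant under changing the sign of any $x_s$. Let $e_{st}$ be the least $e>0$ with $e(x_s+x_t)/2\in\Lambda$. Then
\[
(e_{12},e_{13},e_{23})=
\begin{cases}(a,\ b,\ \operatorname{lcm}(a,b))&\text{for }X_1(a,b),\\ (a,\ 2b,\ b)&\text{for }X_2(a,b).\end{cases}
\]
So the ring determines $\{a,b\}$. We have $X_1(a,b)\cong X_1(b,a)$. For $X_2(a,b)$, the order is fixed by the condition that $2b/a$ is odd.

Finally, suppose that $X_1(a,b)$ and $X_2(a,b)$ have isomorphic rings. The numbers $e_{st}$ show that the class $x_1$ of the first corresponds to $\pm x_2$ or $\pm x_3$ of the second. This class is integral, so $a=2$. Its $j$th power vanishes, so $j$ is even. Then exchanging $x_1$ and $x_2$ is an automorphism of $H^*(B)$. It is realizable by the Choi--Park theorem, so $X_1(a,b)\cong X_2(a,b)$.
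\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bott}}\label{sec:proofs}

Let $X$ be a toric manifold with $b_2=3$, let $X'$ be a toric manifold, and let $\varphi\colon H^*(X')\to H^*(X)$ be a graded ring isomorphism. By Section~\ref{sec:prelim}, either both manifolds are pentagonal or both are three-stage generalized Bott manifolds.

In the pentagonal case, consider the linear blocks of $X$. If there is at most one, Proposition~\ref{prop:few} applies. If they are two non-adjacent blocks or three consecutive blocks, Proposition~\ref{prop:two} applies. If they are two adjacent blocks or three non-consecutive blocks, then $I$ has exactly one quadratic generator, and Proposition~\ref{prop:one} applies. If there are at least four, Proposition~\ref{prop:four} applies. Hence $\varphi$ is always realizable, which is Theorem~\ref{thm:main}.

In the other case, Theorem~\ref{thm:bott} follows from Lemma~\ref{lem:reorder} when $n_3\ge2$, and from Proposition~\ref{prop:line} when $n_3=1$. \qed

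\end{document}
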